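\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\git}{/\!\!/}

\title{\textbf{On the exact renormalization freedom of Wick powers\\ in tensor backgrounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite renormalizations of Wick powers of bosonic tensor fields in locally covariant algebraic quantum field theory, with classical tensor backgrounds, in every dimension $n\ge2$. According to a theorem of Khavkine, Melati and Moretti, every counterterm is a combination of covariant polynomials whose coefficients are smooth scalar functions of the marginal backgrounds. We show that this fails, already for their vector Klein--Gordon field with a tensor curvature coupling, and we determine exactly when it holds. On oriented spacetimes it holds if and only if all backgrounds are admissible and the marginal ones are, up to Hodge duality, scalars, vectors and at most one 2-form. In all other cases the counterterms of some type are not finitely generated over the smooth scalar functions of the marginal fields. For arbitrary admissible backgrounds we give a complete parametrization. The missing ingredients are a unit timelike vector and certain projectors onto Lorentzian subspaces, which depend algebraically on the marginal fields.

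The main tools are the convexity of tensor norms on the hyperboloid of observers and Luna's fundamental lemma.
\end{abstract}

\section{Introduction}

\subsection{Wick powers and marginal backgrounds}

A generic spacetime has no preferred vacuum, so normal ordering does not single out the powers of a quantum field. One asks instead for locality and covariance~\cite{BFV}, correct scaling and regular dependence on the background, and then classifies the remaining ambiguities, called \emph{counterterms}. Hollands and Wald~\cite{HW} did this for the scalar field. Khavkine and Moretti~\cite{KM} replaced their analyticity requirement by a smoothness requirement.

Khavkine, Melati and Moretti~\cite{KMM} treated tensor fields in tensor backgrounds. Each background field has a weight, the sum of its rank and its scaling degree. It is \emph{admissible} if the weight is non-negative and \emph{marginal} if the weight is zero. Their main result~\cite[Thm.~6.2]{KMM} states that, for admissible backgrounds, each counterterm has what we shall call \emph{polynomial form}: it is a finite sum of covariant polynomials in the curvature, the backgrounds and their derivatives, multiplied by smooth scalar functions of the marginal fields. The last step of the proof uses an extension of Luna's theorem on smooth invariants~\cite{Lu76}, stated as~\cite[Prop.~C.7]{KMM} with its proof deferred. (Statement numbers refer to the arXiv text.)

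That extension is false, and so is the theorem in the stated generality. For instance, a symmetric tensor $\xi_{ab}$ with non-real eigenvalues $\alpha\pm i\vartheta$ determines a unit timelike vector $u$. In four dimensions,
\begin{equation}\label{example}
\widetilde{A_aA_b}=A_aA_b+m^2\,e^{-1/\vartheta}\,u_au_b
\end{equation}
is a redefinition of the Wick square of a vector field that respects all the axioms, and it is not of polynomial form. Two questions follow: what is the true renormalization freedom, and for which backgrounds is the polynomial form complete? We answer both.

\subsection{Outline and main results}

Our first result (Theorem~\ref{thm-class}) parametrizes all counterterms for all admissible tensor backgrounds. For $1\le r\le n$, the marginal fields select an $r$-dimensional Lorentzian subspace on an open set of their values. Adjoining these subspaces to the usual ingredients gives a finite list of tensors. The counterterms are exactly their combinations with coefficients that are arbitrary smooth functions of finitely many invariants, subject only to vanishing on a half-space. In four dimensions two new tensors suffice, a unit timelike vector and a projector onto a timelike plane, and neither can be omitted in general. The new terms vanish to infinite order at Lorentz invariant values of the marginal fields, so a Taylor expansion around such values does not detect them.

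Our second result (Theorem~\ref{thm-range}) makes no assumption on the weights. It gives the complete list of backgrounds for which the conclusion of~\cite[Thm.~6.2]{KMM} is valid, with or without a spacetime orientation. For backgrounds on the list it supplies the missing proof. For all others it shows that no finite family of smooth covariant expressions, polynomial or not, can repair the statement. In particular, admissibility is necessary.

Section~\ref{sec-setup} fixes the notation. Section~\ref{sec-wick} reduces the problem to smooth Lorentz equivariant maps, using the general renormalization formula of~\cite{KMM} and a scaling argument that goes back to~\cite{HW,KM,KMM}. Section~\ref{sec-main} contains the two theorems and the example~\eqref{example}. The technical work is in three appendices.

Several ideas used there are borrowed. Minimizing a norm over an orbit is due to Kempf and Ness~\cite{KN} and, for real groups, to Richardson and Slodowy~\cite{RS}. Hervik, Ortaggio and Wylleman~\cite{HOW} applied it to Lorentz tensors, and Lemma~\ref{lem-convex} is essentially contained in these works. Appendix~\ref{app-rest} gives a version of the real slice theorem~\cite{Lu75} that is uniform along each stratum. Removing Taylor series one stratum at a time follows the pattern of Schwarz~\cite{Sch} and Luna~\cite{Lu76}. Luna's theorem itself covers only those smooth invariants that are constant on the level sets of the polynomial invariants.

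\section{Geometric setup}\label{sec-setup}

\paragraph{Notation.}
Let $V=\R^n$, $n\ge2$, with Minkowski metric $\eta$, Levi-Civita tensor $\epsilon$ and orthonormal basis $e_0,\dots,e_{n-1}$. As in~\cite{KMM}, spacetimes are globally hyperbolic and time-oriented. Morphisms are causal embeddings that preserve the backgrounds and the time orientation. In the \emph{oriented case} they also preserve a spacetime orientation. The structure group $G$ is therefore orthochronous, with Zariski closure $G_\C$:
\[
G=O^\uparrow(1,n-1),\ \ G_\C=O(n,\C),\qquad\text{or}\qquad G=SO^\uparrow(1,n-1),\ \ G_\C=SO(n,\C).
\]
The tensor $\epsilon$ is allowed only in the second, oriented, case. We write $K\subset G$ for the stabilizer of $e_0$.

A \emph{tensor representation} is a finite direct sum of $O(1,n-1)$-invariant subspaces of tensor powers of $V$. A \emph{covariant} is a $G$-equivariant map between two of them. Let $\Hy$ be the hyperboloid of future unit vectors. Each $u\in\Hy$ defines the Euclidean metric $\eta_{ab}+2u_au_b$, hence a product $(\cdot,\cdot)_u$ and a norm $|\cdot|_u$ on tensors. The subscript is dropped for $u=e_0$. A smooth map is \emph{flat} at a point if its Taylor series vanishes there. A \emph{Nash} map is one that is analytic and semialgebraic.

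\paragraph{Backgrounds and their jets.}
A background is $\bb=(\mathbf g,\mathbf t_1,\mathbf t_2,\dots)$, with finitely many covariant tensor fields $\mathbf t_j$ of rank $l_j$ and any index symmetry. It scales as $\bb_\lambda=(\lambda^{-2}\mathbf g,\lambda^{s_j}\mathbf t_j)$. The \emph{weight} of $\mathbf t_j$ is $w_j=l_j+s_j\in\R$. The marginal fields are collectively denoted by $\mathbf z$. Their components in an orthonormal frame range over a tensor representation $Z$.

Let $\J$ be the space of Taylor series at $0\in V$ of backgrounds in normal coordinates, that is, with $g_{ab}(x)x^b=\eta_{ab}x^b$. It is a product of tensor representations. The coefficient of $\mathbf g$ of order $i\ge2$ is given weight $i$, and the coefficient of $\mathbf t_j$ of order $i\ge0$ is given weight $w_j+i$. These coefficients are universal covariant polynomials in the curvature, the $\mathbf t_j$ and their covariant derivatives, and conversely~\cite{ABP}. We write $\lambda\cdot\zeta$ for the dilation that multiplies each coordinate of weight $w$ by $\lambda^w$. A function on $\J$ is \emph{smooth} if, near each point in the product topology, it is a smooth function of finitely many coordinates.

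\section{Wick powers and counterterms}\label{sec-wick}

Let $A=(A_1,\dots,A_N)$ be a Hermitian locally covariant multiplet of tensor fields, with ranks $k_i$, scaling degrees $d_i$ and $c$-number commutator $i\Delta$. A family of \emph{Wick powers}~\cite[Def.~5.2]{KMM} is a sequence of symmetric locally covariant fields $A^k$ with the following properties.
\begin{enumerate}
\item $A^0=1$ and $A^1=A$.
\item The component of $A^k$ with $q_i$ factors $A_i$ is almost homogeneous of degree $\sum q_id_i$.
\item Only multiples of $1$ commute with all $A(f)$.
\item $[A^k(f),A(h)]=iA^{k-1}(\Delta(h)\cdot_1f)$.
\item In a suitable class of states, the expectation value of $A^k$ has a kernel that is jointly smooth in the point and in the parameters of any compactly supported variation of $\bb$.
\end{enumerate}
Here $h^{\odot j}\cdot_jf^{\odot k}=\binom kj\langle h,f\rangle^jf^{\odot(k-j)}$. Any two such contractions commute.

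\begin{defn}
Let $T_0$ be a tensor representation of rank $\kappa$ and let $D\in\R$. A \textbf{counterterm of type $(T_0,D)$} is a locally covariant $T_0$-valued tensor field $C[M,\bb]$ that is a differential operator of locally bounded order in $\bb$ and is almost homogeneous:
\[
C[M,\bb_\lambda]=\lambda^{D-\kappa}\sum_{i=0}^l(\log\lambda)^i\,C^{(i)}[M,\bb],\qquad C^{(0)}=C .
\]
\end{defn}

We use the following result~\cite[Thm.~5.2]{KMM}, which does not involve invariant theory. Any two families of Wick powers of $A$ are related by
\begin{equation}\label{renorm}
\widetilde A^k(f)=A^k(f)+\sum_{l=0}^{k-1}A^l(C_{k-l}\cdot_{k-l}f),\qquad C_1=0,
\end{equation}
where the component of $C_k$ with multi-index $(q_i)$ is a counterterm with $D=\sum q_i(d_i+k_i)$.

\begin{prop}\label{prop-bij}
Given one family $\{A^k\}$, formula~\eqref{renorm} is a bijection between sequences $(C_k)_{k\ge2}$ of such counterterms and families of Wick powers of $A$.
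\end{prop}
\begin{proof}
Define $\widetilde A^k$ by~\eqref{renorm}. Local covariance and properties 1 and 3 are immediate. Property 2 holds because degrees add under products, and property 4 holds because contractions commute. The kernel in property 5 is a sum of products of the old kernels with the jointly smooth functions $C_j[M,\bb_s](x)$. Two different sequences give different families, as one sees at the first $k$ where they differ. Surjectivity is the result just quoted.
\end{proof}

\begin{lem}\label{lem-jets}
Counterterms of type $(T_0,D)$ correspond bijectively to smooth $G$-equivariant maps $F\colon\J\to T_0$ that satisfy an identity $F(\lambda\cdot\zeta)=\lambda^D\sum_{i=0}^l(\log\lambda)^iF_i(\zeta)$.
\end{lem}
\begin{proof}
A point $x$ and a $G$-frame at $x$ determine normal coordinates, hence a germ of background on $V$ and its Taylor series $\zeta\in\J$. Every point has arbitrarily small causally convex globally hyperbolic neighborhoods. By covariance, the frame components of $C(x)$ therefore depend only on that germ. By Borel's theorem, every $\zeta$ occurs. Local boundedness of the order makes the components a smooth function $F(\zeta)$, and a change of frame gives equivariance. Replacing $\bb$ by $\bb_\lambda$ multiplies the frame by $\lambda$ and turns $\zeta$ into $\lambda\cdot\zeta$, which gives the scaling identity. Conversely, any such $F$ defines a counterterm through its frame components.
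\end{proof}

For admissible backgrounds $\J=Z\times\J_+$, where $\J_+$ collects the coordinates of positive weight. The $T_0$-valued polynomials of weight $D$ on $\J_+$ form a finite-dimensional tensor representation $T$.

\begin{lem}\label{lem-poly}
For admissible backgrounds, the counterterms of type $(T_0,D)$ are exactly the maps $F(z,\zeta)=\tau(z)(\zeta)$, where $\tau\colon Z\to T$ is a smooth covariant.
\end{lem}
\begin{proof}
As $\lambda\to0$ we have $(z,\lambda\cdot\zeta)\to(z,0)$. Near this point $F$ depends smoothly on finitely many coordinates. Taylor's theorem gives a finite expansion
\[
F(z,\lambda\cdot\zeta)=\sum_{w\le D}\lambda^wF^{(w)}(z,\zeta)+o(\lambda^D),
\]
with $F^{(w)}$ polynomial of weight $w$ in $\zeta$ and smooth in $z$. Comparison with Lemma~\ref{lem-jets} forces $F_i=0$ for $i>0$ and $F=F^{(D)}$. The converse is clear.
\end{proof}

\section{Renormalization in tensor backgrounds}\label{sec-main}

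\paragraph{Preparatory definitions and results.}
For $1\le r\le n$, let $\Gr_r$ be the manifold of $r$-dimensional subspaces $W\subset V$ that contain a timelike vector. Let $\pi_W$ be the future unit vector of $W$ if $r=1$, and the $\eta$-orthogonal projector onto $W$ if $r\ge2$. An \emph{$r$-covariant} is a tensor built from $z\in Z$, $\pi_W$, $\eta$ and $\epsilon$ by products, index permutations, contractions and linear combinations. Scalar ones are \emph{$r$-invariants}. For $r=n$ these are the usual polynomial covariants and invariants.

Let $z_W$ be the component of $z$ invariant under the identity component $SO_0(W)$ of the Lorentz group of $W$. Put
\[
\E(z,W)=|z_W|_u^2,\qquad u\in\Hy\cap W .
\]
This does not depend on $u$. We say that $W$ is \emph{critical for $z$} if it is a critical point of $\E(z,\cdot)$ on $\Gr_r$. The next statement is proved in Appendix~\ref{app-rest}, where the $P_r$ are constructed.

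\begin{prop}\label{prop-rest}
There are $r$-invariants $P_r$, with $P_n=1$, such that for each $z\in Z$ at most one $W\in\Gr_r$ is critical for $z$ and has $P_r(z,W)>0$. The set $U_r$ of those $z$ for which such a $W$ exists is open, invariant and semialgebraic. The map $\pi_r(z):=\pi_W$ is Nash and equivariant on $U_r$.
\end{prop}

Complete $p_1=P_r$ to a system $p=(p_1,\dots,p_N)$ of generators of the $r$-invariants. An \emph{$r$-coefficient} is a function on $Z$ of the form
\begin{equation}\label{coeff}
f(z)=\begin{cases}\Sigma\big(p(z,\pi_r(z))\big),&z\in U_r,\\ 0,&z\notin U_r,\end{cases}
\qquad \Sigma\in C^\infty(\R^N),\quad \Sigma=0\ \text{ for }x_1\le0 .
\end{equation}
Since $U_n=Z$, an $n$-coefficient is an arbitrary smooth function of the polynomial invariants.

\begin{thm}\label{thm-class}
Let the backgrounds be admissible and fix a type $(T_0,D)$. For each $r=1,\dots,n$ there are finitely many $T_0$-valued tensors $Q_{r,\alpha}$ of weight $D$, built polynomially and covariantly from the metric, its inverse, $\epsilon$, the curvature, the $\mathbf t_j$, their covariant derivatives and the undifferentiated tensor $\pi_r(\mathbf z)$, with the following property. The counterterms of type $(T_0,D)$ are exactly the sums
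\begin{equation}\label{classification}
C=\sum_{r=1}^n\sum_\alpha f_{r,\alpha}(\mathbf z)\,Q_{r,\alpha},
\end{equation}
where the $f_{r,\alpha}$ are arbitrary $r$-coefficients and a term is read as zero where $\mathbf z\notin U_r$. The terms with $r>n/2$ can be rewritten without $\pi_r$, with coefficients in $C^\infty(Z)^G$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-poly} we must describe the smooth covariants $Z\to T$. Theorem~\ref{thm-cov} does so in terms of generators $q_{r,\alpha}$ of the $T$-valued $r$-covariants. Evaluating $q_{r,\alpha}(z,\pi_r(z))$ on $\zeta\in\J_+$ gives $Q_{r,\alpha}$. The last assertion follows from Propositions~\ref{prop-luna}(a) and~\ref{prop-list}.
\end{proof}

Together with Proposition~\ref{prop-bij}, this describes all families of Wick powers in terms of any one of them. We now compare~\eqref{classification} with the conclusion of~\cite[Thm.~6.2]{KMM}.

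\begin{defn}
A function $f\in C^\infty(Z)^G$ is \textbf{locally a smooth function of the polynomial invariants} if the complement of the zero set of some non-zero invariant polynomial is a finite disjoint union of invariant open sets, on each of which $f$ is the composite of the generating invariants with a smooth function on $\R^N$. A counterterm has \textbf{polynomial form} if it is a finite sum $\sum f_\alpha(\mathbf z)Q_\alpha$ with such coefficients $f_\alpha$, where the $Q_\alpha$ are built as in Theorem~\ref{thm-class} but without any $\pi_r$.
\end{defn}

\begin{defn}\label{def-tame}
The representation $Z$ is \textbf{tame} if it is a direct sum of exterior powers $\Lambda^p=\Lambda^pV$ subject to the following condition.
\begin{itemize}
\item Oriented case. After deleting all summands with $p\in\{0,1,n-1,n\}$, at most one is left, and it has $p\in\{2,n-2\}$.
\item Unoriented case. After deleting all summands with $p\in\{0,n\}$, what is left is one of the following: at most $n-2$ copies of $\Lambda^1$; a single $\Lambda^2$, with $n\ge4$ even; a single $\Lambda^{n-2}$, with $n\ge4$ and $n\not\equiv1\pmod4$.
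\end{itemize}
\end{defn}

\begin{thm}\label{thm-range}
For tensor backgrounds of arbitrary real weights, the following are equivalent.
\begin{enumerate}
\item[(a)] Every counterterm, of every type, has polynomial form.
\item[(b)] For every type, the counterterms form a finitely generated module over $C^\infty(Z)^G$.
\item[(c)] All backgrounds are admissible and $Z$ is tame.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{1. Admissibility is necessary.} Let $\mathbf t$ have weight $w<0$. Its complete contraction $I$ with itself has weight $2w$ and is not identically zero. With $R$ the scalar curvature, $x=|I|^{-1/w}R$ is a continuous function of weight zero on $\J$. Choose a smooth $\chi\ne0$ supported in $(0,1)$. For $D\in\R$ and an integer $l\ge0$, put
\[
F_l=R^{D/2}(\log R)^l\sum_{i\ge1}\chi(x-i)\,R^{-i-1}\,\square^iR .
\]
The sum is locally finite, and its support is contained in the open set where $I\neq0$ and $R>0$. Extended by zero, $F_l$ is thus a counterterm of type $(\R,D)$. Its differential order is unbounded, so (a) fails. Its scaling law contains $(\log\lambda)^l$, while the power of $\log\lambda$ is bounded on any finitely generated module. So (b) fails too.

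\textbf{2. Tameness is necessary.} Let the backgrounds be admissible. By Lemma~\ref{lem-poly}, the counterterms of type $(T_0,0)$ are the smooth covariants $Z\to T_0$. If $Z$ is not tame, Propositions~\ref{prop-list} and~\ref{prop-fail} show that (a) and (b) both fail.

\textbf{3. Sufficiency.} Assume (c). By Proposition~\ref{prop-list}, Proposition~\ref{prop-luna}(a) applies to every term in~\eqref{classification}. Hence the polynomial covariants $Z\to T$ generate the smooth ones over $C^\infty(Z)^G$. Hilbert's finiteness theorem gives (b), and Proposition~\ref{prop-piece} gives (a).
\end{proof}

\subsection{The vector field with a tensor curvature coupling}\label{sec-example}

Take the model of~\cite[Sec.~6.1.1]{KMM} with $n=4$. The field $A_a$ has scaling degree $0$. The backgrounds are $m^2$, of weight $2$, and a marginal symmetric tensor $\xi_{ab}$. The coefficient $C_2$ has type $(S^2V,2)$. We check~\eqref{example} directly.

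Let $\vartheta(\xi)\ge0$ be the largest imaginary part of an eigenvalue of $\xi^a{}_b$. It is continuous. Where $\vartheta>0$, Lorentzian signature allows exactly one pair $\alpha\pm i\vartheta$ of non-real eigenvalues. They are simple, and their real invariant plane is Lorentzian. On this plane the quadratic form $\xi-\alpha\eta$ takes opposite signs on the two null directions, so it vanishes on exactly one timelike line. Let $u(\xi)$ be its future unit vector. Both $\vartheta$ and $u$ are Nash on $\{\vartheta>0\}$. By Lemma~\ref{lem-zero},
\[
\tau_{ab}(\xi)=e^{-1/\vartheta}u_au_b ,
\]
extended by zero, is a smooth covariant. Thus $m^2\tau_{ab}(\xi)$ is a counterterm of the required type.

Now evaluate on Minkowski space with constant $m^2\neq0$ and constant $\xi_0=dx^0\otimes dx^1+dx^1\otimes dx^0$. Here $\vartheta=1$ and $u=e_0$. The transformation
\[
e_0\mapsto ie_1,\qquad e_1\mapsto-ie_0,\qquad e_2\mapsto-e_2,\qquad e_3\mapsto e_3
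\]
belongs to $SO(4,\C)$ and fixes $\xi_0$. It therefore fixes the value at $\xi_0$ of every polynomial covariant. So every counterterm of polynomial form satisfies $C_{00}+C_{11}=0$ on this background, whereas $\tau_{00}+\tau_{11}=e^{-1}$.

\begin{rem}
The map $\tau$ is equivariant under all of $O(1,3)$, so the time orientation plays no role here, and $\tau$ contradicts~\cite[Lem.~C.8(4)]{KMM}. The smooth invariant $t^{ab}\tau_{ab}(\xi)$ of the pair $(\xi,t)$ contradicts~\cite[Prop.~C.7]{KMM}. Indeed, if it were locally a smooth function of the polynomial invariants, its differential at $(\xi_0,0)$ would by continuity be a combination of theirs. This would make $\tau(\xi_0)$ the value of a polynomial covariant.
\end{rem}

\begin{rem}
For $n=4$, Theorem~\ref{thm-class} adds only $\pi_1$ and $\pi_2$ to the ingredients of~\cite{KMM}. The projector $\pi_2$ is also needed in general. Let $W$ be a timelike plane and $z=\eta_W\otimes\eta_W+\eta_{W^\perp}\otimes\eta_{W^\perp}$. Then $z\in U_2\setminus U_1$ and $\pi_2(z)=\pi_W$, by Appendix~\ref{app-rest}. But an element of $SO(4,\C)$ exchanging $W_\C$ and $W_\C^\perp$ fixes $z$, so $\pi_W$ is not the value of a polynomial covariant at $z$.
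\end{rem}

\section{Conclusions}

For admissible tensor backgrounds, the renormalization freedom of Wick powers is given by~\eqref{renorm} and~\eqref{classification}, and every choice of the coefficients is allowed. It reduces to the polynomial form for all types exactly when the marginal fields are tame. For non-admissible backgrounds Lemma~\ref{lem-jets} still describes all counterterms, but their differential order and their powers of $\log\lambda$ are unbounded.

Like~\cite{KMM}, we have not addressed the existence of Wick powers in a given dynamical model. By Proposition~\ref{prop-bij}, a model with one family has all the families described here. The axioms themselves are not empty, since the net with all algebras equal to $\C$ and with $A^k=0$ for $k\ge1$ satisfies them. Spinor and gauge backgrounds and time-ordered products are not treated.

\appendix

\section{Technical results on flat functions}

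We use three facts from semialgebraic geometry~\cite{BCR}. Sets defined from semialgebraic data by first-order formulas are semialgebraic. A semialgebraic function of one variable has at most power growth at $0$ and at $\infty$. On a compact set, the distance to the non-empty zero set of a polynomial $s$ is at most $c|s|^a$ for some $a,c>0$ (\L ojasiewicz). We also use that a smooth function on an open set extends smoothly by zero if it and all its derivatives tend to zero at the boundary.

\begin{lem}\label{lem-zero}
Let $U\subset Z$ be open and semialgebraic, and let $p\colon U\to\R^N$ and $q\colon U\to T$ be Nash. Suppose that $p$ is bounded on bounded sets, that $p_1>0$, and that $p_1\to0$ at each point of $\partial U$. If $\Sigma\in C^\infty(\R^N)$ vanishes for $x_1\le0$, then $\Sigma(p)q$, extended by zero, is smooth.
\end{lem}
\begin{proof}
Fix a closed ball. Its intersection with $\{z\in U:p_1(z)\ge s\}$ is compact for $s>0$. The maximum there of any derivative of $p$ or $q$ is semialgebraic in $s$, hence $O(s^{-M})$ for some $M$. On the ball, each derivative of $\Sigma$ evaluated at $p(z)$ is $O(p_1^{M'})$ for every $M'$. So all derivatives of $\Sigma(p)q$ tend to zero at $\partial U$.
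\end{proof}

The next lemma is a variant of a standard division lemma~\cite[Ch.~V]{Tou}.

\begin{lem}\label{lem-div}
Let $\mu_1,\mu_2,\dots$ be non-negative functions of $s>0$, each $O(s^M)$ for all $M$ as $s\to0$. There is $\beta\in C^\infty(\R)$, zero for $s\le0$ and positive for $s>0$, such that $\mu_i\,(1/\beta)^{(j)}\to0$ as $s\to0$, for all $i$ and all $j\ge0$.
\end{lem}
\begin{proof}
Choose $0<s_N<1/N$ with $s_{N+1}<s_N/2$, such that $\mu_i(s)\le s^{2N}$ for $i\le N$ and $s\le s_N$. Take a smooth $\chi\ge0$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Put
\[
\gamma(s)=1+\sum_{N\ge1}s^{-N}\chi(s/s_N).
\]
For $s_{N+1}\le s<s_N$ we have $\gamma\ge s^{1-N}$ and $|\gamma^{(j)}|\le c_js^{-N-2j-1}$, with $c_j$ independent of $N$. Hence $\mu_i|\gamma^{(j)}|\le c_js^{N-2j-1}$ for $N\ge i$, and $|(1/\gamma)^{(j)}|\le c_j's^{N-1-4j}$. So $\beta=1/\gamma$ has the stated properties.
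\end{proof}

\section{Rest spaces of tensors}\label{app-rest}

Let $m\ge1$ bound the ranks in $Z$, and put $\Phi_z(u)=|z|_u^2$. A \emph{boost at $u$} is a generator $B=u\wedge e$ with $e\perp u$ a unit vector, so that $Bu=e$ and $Be=u$. On $Z$ it is symmetric for $(\cdot,\cdot)_u$. Its eigenvalues, the \emph{boost weights}, are integers with $|j|\le m$. If $z=\sum z_j$ is the weight decomposition, then
\begin{equation}\label{convex}
\Phi_z(e^{tB}u)=\sum_je^{-2jt}|z_j|_u^2 .
\end{equation}
Thus $\Phi_z$ is convex along geodesics of $\Hy$. We call $z$ \emph{balanced} if $\Phi_z$ has a critical point.

We use the Kempf--Ness theorem~\cite{KN} in the following form. Let a complex reductive group act linearly, with a Hermitian norm invariant under a maximal compact subgroup. An orbit on which the norm has a critical point is closed.

\begin{lem}\label{lem-convex}
\begin{enumerate}
\item[(a)] If $u$ is critical for $\Phi_z$, the set of minima of $\Phi_z$ is $\Hy\cap W(z)$, where
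\[
W(z)=\R u\oplus\{e\perp u:(u\wedge e)z=0\}.
\]
The group $SO_0(W(z))$ fixes $z$. The stabilizer algebra $\mathfrak g_z$ is closed under transposition for $(\cdot,\cdot)_u$, and the orbit $G_\C z$ is closed.
\item[(b)] If a boost at $u$ annihilates $z$, then $u$ is critical.
\item[(c)] If $z$ is not balanced, it has no negative weights for some boost at $e_0$.
\item[(d)] The function $z\mapsto\inf\Phi_z$ is lower semicontinuous.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The function~\eqref{convex} is constant if $Bz=0$ and strictly convex otherwise. The boosts at $u$ inside $W(z)$ generate $\mathfrak{so}(W(z))$. Criticality means $(Bz,z)_u=0$ for all boosts at $u$. If $Xz=0$, then $|X^Tz|_u^2=([X,X^T]z,z)_u=0$, since $[X,X^T]$ is a multiple of a boost. Finally, $(Xz,z)_u=0$ holds for rotations $X$ as well, so the Kempf--Ness theorem applies.

(b) If $(u\wedge e)z=0$ and $e'\perp u,e$, then $(u\wedge e')z$ has only the weights $\pm1$ for $u\wedge e$. It is therefore orthogonal to $z$.

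(c), (d) Let $z_i\to z$ and $\Phi_{z_i}(u_i)\to a<\infty$. Write $u_i=e^{t_iB_i}e_0$ with $t_i\ge0$, and pass to a subsequence with $B_i\to B$ and $t_i\to t\le\infty$. If $t<\infty$, then $\Phi_z$ takes the value $a$. If $t=\infty$, then by~\eqref{convex} $z$ has no negative $B$-weights, and its weight zero part has squared norm at most $a$. In both cases $\inf\Phi_z\le a$, which proves (d). Taking $z_i=z$ and $a=\inf\Phi_z$ proves (c).
\end{proof}

Fix $r$ and $W=\langle e_0,\dots,e_{r-1}\rangle$. Let $H=SO_0(W)$, and let $L=H(L\cap K)$ be the stabilizer of $W$ in $G$. Write
\[
Z=Y\oplus E,\qquad Y=Y_r=Z^H,\qquad E=Y^\perp,\qquad z=y+v .
\]
Both summands are $L$-invariant, and $\E(z,gW)$ is the squared norm of the $Y$-component of $g^{-1}z$. For $r=1$ we have $Y=Z$ and $\E(z,\cdot)=\Phi_z$.

The Zariski closure of $L$ is the stabilizer of $\pi_W$ in $G_\C$. By the first fundamental theorem for its orthogonal factors~\cite{Weyl}, its invariant tensors are built from $\eta$, $\pi_W$ and $\epsilon$. (In the oriented case, a tensor transforming by the determinant is the contraction of $\epsilon$ with an invariant one.) Evaluation at $W$ therefore identifies $r$-covariants with $L$-equivariant polynomial maps on $Z$. In particular $\E$ is an $r$-invariant, and Hilbert's finiteness theorem applies to $r$-invariants and $r$-covariants.

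Now let $r<n$. Let $\delta(y)$ be the determinant, and $c(y)$ the least eigenvalue, of the quadratic form $e\mapsto|(e_0\wedge e)y|^2$ on $W^\perp$. Both are $L$-invariant on $Y$. Put $Y^\circ=\{\delta>0\}$. Every point of $Y\setminus Y^\circ$ is $G$-conjugate to a point of $Y_{r+1}$. Set $t_0=1/(8m)$ and $b(y)=\frac12t_0^2c(y)$. Every $u\in\Hy$ can be written as
\begin{equation}\label{polar}
u=he^{tB}e_0,\qquad h\in H,\quad B=e_0\wedge e,\quad e\in W^\perp,\quad t=\operatorname{dist}(u,\Hy\cap W).
\end{equation}

\begin{lem}\label{lem-tube}
Let $y\in Y^\circ$.
\begin{enumerate}
\item[(a)] If $r\ge2$, then $W$ is critical for $y$. For any $r$, if $W$ is critical for $y$, it is a non-degenerate critical point.
\item[(b)] Let $W$ be critical for $z=y+v$, with $|v|^2<b(y)$. If $\Phi_z(u)<|y|^2+b(y)$, then $t<t_0$ in~\eqref{polar}, and
\begin{equation}\label{tube}
\Phi_z(u)\ge|y|^2+\tfrac12|h^{-1}v|^2+\tfrac12c(y)t^2 .
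\end{equation}
In particular $\inf\Phi_z\ge|y|^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $r=1$ the Hessian is $4|By|^2$. Let $r\ge2$. The tangent space of $\Gr_r$ at $W$ is $\mathfrak m=W\wedge W^\perp$. It has no trivial $H$-constituent, so $\mathfrak my\subset E$. If $X_s$ and $X_a$ are the symmetric and antisymmetric parts of $X\in\mathfrak m$, then
\[
\E(y,e^XW)=|y|^2+(y,X^2y)+O(|X|^3)=|y|^2+|X_sy|^2-|X_ay|^2+O(|X|^3).
\]
The form $|X_sy|^2$ is definite since $\delta(y)>0$. Suppose $X_ay=0$, with $X_a=\sum_{1\le i<r}e_i\wedge f_i$ and $f_i\in W^\perp$. Commuting with $e_0\wedge e_i$, which annihilates $y$, gives $(e_0\wedge f_i)y=0$. So $f_i=0$ for all $i$.

(b) Put $w=h^{-1}v$ and $\phi(t)=\Phi_z(he^{tB}e_0)=|e^{-tB}(y+w)|^2$. Since $W$ is critical for $y+w$, we have $(By,y+w)=0$. Also $(By,y)=0$ if $r\ge2$, while $w=0$ if $r=1$. Hence $\phi'(0)=-2(Bw,w)\ge-2m|w|^2$. For $0\le t\le t_0$,
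\[
\phi''(t)\ge4e^{-2mt}|By+Bw|^2\ge2e^{-1/4}c(y)-4m^2|w|^2 .
\]
Integrating twice gives~\eqref{tube} for $t\le t_0$. The set $\{\Phi_z<|y|^2+b(y)\}$ is convex and contains $e_0$. By~\eqref{tube} it does not meet $\{t=t_0\}$, so it lies in $\{t<t_0\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-rest}]
The case $r=n$ is trivial, so let $r<n$.

\textbf{1. A uniform neighborhood.} Call $\varepsilon\in(0,1]$ \emph{good} for $y\in Y^\circ$ if $2\varepsilon^2\le b(y)$ and the following hold whenever $|v|<\varepsilon$ and $W$ is critical for $z=y+v$.
\begin{enumerate}
\item[(i)] The critical point $W$ is non-degenerate.
\item[(ii)] If $gW$ is critical for $z$ and $g^{-1}z=y'+v'$, with $|v'|<\varepsilon$ and $|y'|\le|z|$, then $gW=W$.
\end{enumerate}
We claim that on each compact subset of $Y^\circ$ all small $\varepsilon$ are good. Otherwise there are counterexamples $y_i,v_i$ with $\varepsilon_i\to0$ and $y_i\to y\in Y^\circ$. Then $W$ is critical for $y$, and (i) holds for large $i$ by Lemma~\ref{lem-tube}(a).

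For (ii), note that $\Phi_{z_i}(g_ie_0)=|y_i'|^2+|v_i'|^2<|y_i|^2+2\varepsilon_i^2$. Using~\eqref{polar}, write $g_i=h_ie^{t_iB_i}\kappa_i$ with $\kappa_i\in K$, and assume $\kappa_i\to\kappa$. By~\eqref{tube}, $t_i\to0$ and $h_i^{-1}z_i\to y$. Hence $y_i'+v_i'\to\kappa^{-1}y$, and so $\kappa^{-1}y\in Y$. This means that $SO_0(\kappa W)$ fixes $y$. As $e_0\in\kappa W$ and $\delta(y)>0$, we get $\kappa W=W$. Thus $h_i^{-1}g_iW\to W$, and both $h_i^{-1}g_iW$ and $W$ are critical for $h_i^{-1}z_i\to y$. By the implicit function theorem they coincide for large $i$. So $g_iW=W$, a contradiction.

The supremum of the good $\varepsilon$ is semialgebraic in $y$. Its infimum over the compact set $\{|y|^2+1/\delta(y)\le s\}$ is therefore bounded below by a power of $s$. Since $\delta(y)=O(|y|^{2(n-r)})$, there are $a>0$ and an integer $M\ge1$ such that
\[
\varepsilon(y)=a\,\delta(y)^M(1+|y|^2)^{-nM}
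\]
is good for every $y\in Y^\circ$.

\textbf{2. The polynomial $P_r$.} For $r\ge2$, the proof of Lemma~\ref{lem-convex} applies also to $H$ acting on $E$. Each $H$-orbit closure thus contains a vector of least norm in its own orbit. If this vector is non-zero, its orbit under the Zariski closure of $L$ is closed, so some homogeneous $L$-invariant of positive degree does not vanish on it. The unit vectors of this kind form a compact set. A large multiple of a sum of even powers of generators is therefore an $L$-invariant polynomial $\rho$, homogeneous of some degree $2d>0$, with $\rho(v)\ge\inf_{h\in H}|hv|^{2d}$. For $r=1$ take $\rho=0$ and $d=1$. Define
\[
P_r(y+v,W)=\big(a\,\delta(y)^M\big)^{2d}-(1+|y|^2)^{2dnM}\rho(v).
\]
If $P_r>0$, then $y\in Y^\circ$ and, after acting by $H$, we have $|v|<\varepsilon(y)$.

\textbf{3. Uniqueness and regularity.} Suppose two subspaces are critical for $z$ and have $P_r>0$. Acting by $G$, we may take them to be $W$ and $gW$, with $z=y+v$ and $g^{-1}z=y'+v'$, where $|v|<\varepsilon(y)$ and $|v'|<\varepsilon(y')\le\varepsilon(y)$. Lemma~\ref{lem-tube}(b), applied to $g^{-1}z$, gives $|y'|^2\le\inf\Phi_z\le|z|^2$. By (ii), $gW=W$. By (i) and the implicit function theorem, $U_r$ is open and $\pi_r$ is analytic. Invariance, equivariance and semialgebraicity follow from the definition.
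\end{proof}

\begin{rem}\label{rem-shrink}
Let $f$ be an $r$-invariant with $f(y,W)\ne0$ whenever $y\in Y^\circ$ and $W$ is critical for $y$. We may add the condition $f(z,W)\ne0$ to (i) without affecting the proof. Then $f(z,\pi_r(z))\neq0$ on $U_r$. We do so with the function $f$ of Proposition~\ref{prop-luna} whenever that proposition applies.
\end{rem}

\begin{lem}\label{lem-boundary}
\begin{enumerate}
\item[(a)] A balanced $z$ with $\dim W(z)=r$ lies in $U_r$, and $\pi_r(z)=\pi_{W(z)}$. For $r=1$ these are all the points of $U_1$.
\item[(b)] Every $r$-invariant, evaluated at $(z,\pi_r(z))$, is bounded on bounded subsets of $U_r$.
\item[(c)] $P_r(z,\pi_r(z))\to0$ at each point of $\partial U_r$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $r<n$. Part (a) follows from the definitions and Lemma~\ref{lem-tube}(a). Each $z\in U_r$ is $g(y+v)$ with $\pi_r(z)=\pi_{gW}$ and $|v|<\varepsilon(y)\le1$. Moreover $|y|^2\le\inf\Phi_z\le|z|^2$. This gives (b).

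For (c), let $z_i=g_i(y_i+v_i)\in U_r$ be written in this way, with $z_i\to z$ and $P_r\ge a_0>0$ along the sequence. Then $\delta(y_i)$ is bounded below, so we may assume $y_i\to y\in Y^\circ$. We have $\inf\Phi_{z_i}\le|y_i|^2+\frac12b(y_i)$. By Lemma~\ref{lem-convex}(d) there is $u$ with $\Phi_z(u)<|y|^2+b(y)$. Then $\Phi_{z_i}(u)<|y_i|^2+b(y_i)$ for large $i$. By Lemma~\ref{lem-tube}(b), $u$ is within distance $t_0$ of $\Hy\cap g_iW$. So the subspaces $g_iW$ stay in a compact subset of $\Gr_r$. Any limit point is critical for $z$ and has $P_r\ge a_0$. Hence $z\in U_r$, and $z\notin\partial U_r$.
\end{proof}

\section{Smooth invariant theory of the Lorentz group}

\subsection{All smooth covariants}

For a compact group, every smooth covariant is a finite sum of polynomial covariants multiplied by smooth functions of the generating invariants. This is the theorem of Schwarz and Po\'enaru~\cite{Sch,Po}. The next result replaces it for $G$.

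\begin{thm}\label{thm-cov}
Let $Z$ and $T$ be tensor representations, and let $q_{r,\alpha}$ generate the $T$-valued $r$-covariants over the $r$-invariants. The smooth covariants $Z\to T$ are exactly the sums
\[
\sum_{r,\alpha}f_{r,\alpha}(z)\,q_{r,\alpha}(z,\pi_r(z))
\]
with $r$-coefficients $f_{r,\alpha}$.
\end{thm}

\begin{proof}
Such sums are smooth by Lemmas~\ref{lem-zero} and~\ref{lem-boundary}. For the converse, the choice of generators is immaterial. We take the $q_\alpha=q_{r,\alpha}$ and the generators $p=(P_r,p',p'')$ to be bihomogeneous in $(y,v)$, apart from $P_r$. Here $(p',p'')$ already generate, the $p'$ depend only on $y$, and the $p''$ have positive degree in $v$.

\textbf{1. Formal series along $Y$.} Let $\sum_i\psi_i(y)(v)$ be an $L$-equivariant formal series, with $\psi_i$ smooth in $y\in Y$ and homogeneous of degree $i$ in $v$. We claim that it is the Taylor series along $Y$ of some $\sum_\alpha\Sigma_\alpha'(p',p'')q_\alpha$ with smooth $\Sigma'_\alpha$.

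Since $H$ fixes $y$, each $\psi_i$ takes values in the space of $H$-equivariant polynomial maps $E\to T$ of degree $i$. Apply the Schwarz--Po\'enaru theorem to the compact group $L\cap K$. It expresses $\psi_i$ as a finite sum of smooth functions of $p'$ times $L$-equivariant polynomial maps $Z\to T$ of degree $i$ in $v$. Expand these maps in the $q_\alpha$ and sum over $i$. The coefficient of each $q_\alpha$ is a formal series in $p''$ with coefficients smooth in $p'$, because each monomial in $p''$ comes from only one $i$. Borel's theorem with parameters gives $\Sigma_\alpha'$.

\textbf{2. Division.} Let $r<n$, and let $\tau$ be a smooth covariant that is flat on $Y_{r+1}$. By equivariance it is flat on $Y\setminus Y^\circ$, the zero set of $P_r|_Y$. Let $\mu_i(s)$ be the supremum of the derivatives of $\tau$ of order at most $i$ over the points $y\in Y$ with $|y|\le i$ and $P_r(y,W)\le s$. By Taylor's theorem and the \L ojasiewicz inequality, $\mu_i=O(s^M)$ for all $M$. Take $\beta$ from Lemma~\ref{lem-div}.

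Consider the Taylor coefficients in $v$ of $\tau/\beta(P_r)$ along $Y^\circ$. They and their $y$-derivatives are finite sums of products of a polynomial, a derivative of $\tau$ and a derivative of $1/\beta$. So they extend smoothly by zero to $Y$. By step 1 there is an $L$-equivariant map
\[
\phi=\sum_\alpha\Sigma_\alpha(p)q_\alpha,\qquad\Sigma_\alpha(p)=\beta(P_r)\Sigma'_\alpha(p',p''),
\]
such that $\phi-\tau$ is flat on $Y^\circ$. For $r=n$ we put $Y^\circ=Y$, and step 1 gives such a $\phi$ for any $\tau$, without division.

\textbf{3. Descent in $r$.} Let $\tau_r=\sum_\alpha\Sigma_\alpha(p)q_\alpha$, now evaluated at $(z,\pi_r(z))$ and extended by zero. This is a sum of the required kind. Let $r\ge2$ and $y\in Y^\circ$. Near $y$ we can write $\pi_r(z)=\pi_{g(z)W}$, with $g$ smooth and $g(y)=1$. Then
\begin{equation}\label{transfer}
(\tau_r-\tau)(z)=g(z)\,(\phi-\tau)\big(g(z)^{-1}z\big),
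\end{equation}
which is flat at $y$. If $Y^\circ$ is non-empty it is dense in $Y_r$, so $\tau-\tau_r$ is flat on $Y_r$. If it is empty, $\tau$ is already flat on $Y_r$ and we take $\tau_r=0$. Subtracting $\tau_n,\dots,\tau_2$ in turn, we may assume that $\tau$ is flat on $Y_2$.

\textbf{4. The last step.} For $r=1$, step 2 gives $\phi=\tau$ on the open set $Y^\circ\subset Z$. By equivariance, $\tau_1=\tau$ on $U_1$. It remains to show that $\tau(z)=0$ for $z\notin U_1$. By Lemmas~\ref{lem-convex} and~\ref{lem-boundary}(a), there is a boost $B$ for which $z=z_0+\sum_{j>0}z_j$. The point $z_0$ is conjugate to a point of $Y_2$, so $\tau$ is flat there. In the identity $\tau(z)=e^{tB}\tau(e^{-tB}z)$, the argument $e^{-tB}z$ tends to $z_0$ exponentially fast as $t\to\infty$, while $e^{tB}$ grows at most exponentially. Hence $\tau(z)=0$.
\end{proof}

\subsection{When polynomial covariants suffice}

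The decisive condition is the following.
\begin{quote}
$(S_r)$ \ For every balanced $z$ with $\dim W(z)=r$, the stabilizer of $z$ in $G_\C$ fixes $\pi_{W(z)}$.
\end{quote}
We use Luna's fundamental lemma~\cite{Lu73}. Let $\varphi\colon X\to X'$ be a $G_\C$-equivariant morphism of affine varieties, \'etale at $x$, with $X'$ smooth. Suppose that the orbits of $x$ and $\varphi(x)$ are closed, and that $\varphi$ is injective on the first. Then there is an invariant $f$ with $f(x)\ne0$ such that $X_f\git G_\C\to X'\git G_\C$ is \'etale and
\[
X_f\cong X'\times_{X'\git G_\C}(X_f\git G_\C).
\]

\begin{prop}\label{prop-luna}
Assume $(S_r)$.
\begin{enumerate}
\item[(a)] Each term with index $r$ in Theorem~\ref{thm-cov} is a combination of polynomial covariants with coefficients in $C^\infty(Z)^G$.
\item[(b)] At a balanced $y$ with $\dim W(y)=r$, the Taylor series of any $\sigma\in C^\infty(Z)^G$ is a formal power series in the polynomial invariants vanishing at $y$.
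\end{enumerate}
\end{prop}
\begin{proof}
For $r=n$, (a) is trivial and (b) is step 1 above. Let $r<n$. The orbit $O=G_\C\pi_W$ is a smooth affine variety, a quadric or a variety of orthogonal projectors. The function $\E$ extends to an invariant polynomial on $Z_\C\times O$. Let $X\subset Z_\C\times O$ be the variety of pairs $(z,\pi)$ such that $\pi$ is a critical point of $\E(z,\cdot)$.

Let $y$ be balanced with $W(y)=W$, and put $x=(y,\pi_W)$. By Lemma~\ref{lem-tube}(a), the projection $X\to Z_\C$ is \'etale at $x$. The orbit $G_\C y$ is closed by Lemma~\ref{lem-convex}(a). By $(S_r)$, the orbit of $x$ is the graph of a morphism $G_\C y\to O$. It is therefore closed and projects injectively. So Luna's lemma applies.

(a) By the fibre product property and reductivity, the covariants on $X_f$ are generated by the polynomial covariants $q_j(z)$ over the invariants of $X_f$. Apply this to the covariant $\pi$, clear denominators, lift the invariants to $Z_\C\times O$ and take real parts. We obtain $r$-invariants $f$ and $b_j$, with $f(x)\ne0$, such that
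\begin{equation}\label{ideal}
f(z,\pi)\,\pi=\sum_jb_j(z,\pi)\,q_j(z)\qquad\text{for all real }(z,\pi)\in X\text{ with }\pi=\pi_{W'},\ W'\in\Gr_r .
\end{equation}
The $r$-invariants $f$ for which an identity~\eqref{ideal} holds form an ideal in a Noetherian ring. The sum of the squares of its generators belongs to the ideal and vanishes at none of the points $x$. Use this $f$ in Remark~\ref{rem-shrink}. Then $\pi_r(z)=\sum_j(b_j/f)q_j(z)$ on $U_r$, with invariant Nash coefficients. Substitute this into $q_{r,\alpha}$. The product of an $r$-coefficient and a Nash invariant on $U_r$ is smooth by Lemma~\ref{lem-zero}.

(b) By step 1 and the argument of~\eqref{transfer}, $\sigma$ has the same Taylor series at $y$ as a smooth function of the $r$-invariants evaluated at $(z,\pi_r(z))$. The map of quotients is \'etale at the image of $x$. So each of these $r$-invariants is a formal power series in the polynomial invariants vanishing at $y$.
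\end{proof}

\begin{prop}\label{prop-fail}
Suppose that $(S_r)$ fails at $z$. Let $T=V$ if $r=1$ and $T=S^2V$ otherwise. Then some smooth covariant $Z\to T$ has a value at $z$ that no polynomial covariant has. Moreover, the smooth covariants $Z\to T$ are not finitely generated over $C^\infty(Z)^G$.
\end{prop}
\begin{proof}
Necessarily $r<n$. Choose a linear functional $\ell$ on $T$ with $\ell(\pi_{W(z)})=1$ that vanishes on the vectors fixed by the complex stabilizer of $z$. Then $\ell(q(z))=0$ for every polynomial covariant $q$. For any $\beta$ as in Lemma~\ref{lem-div}, $\tau_\beta=\beta(P_r)\pi_r$ is a smooth covariant by Theorem~\ref{thm-cov}. For $t>0$,
\[
\ell(\tau_\beta(tz))=\beta(s),\qquad s=P_r(tz,W(z))=c\,t^M,
\]
with $c,M>0$. This proves the first claim.

Suppose that $\tau_1,\dots,\tau_h$ generate. Their Taylor polynomials at $0$ are polynomial covariants, so $\mu(s)=\sum_i|\ell(\tau_i(tz))|$ vanishes to infinite order as $s\to0$. Choose $\beta$ with $\mu/\beta\to0$. An identity $\tau_\beta=\sum f_i\tau_i$ with continuous $f_i$ would give $\beta=O(\mu)$, a contradiction.
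\end{proof}

For the coefficients we need the composite function theorem of Bierstone and Milman~\cite{BM82}. Let $\varphi\colon X\to\R^N$ be a proper analytic map from an analytic manifold, with semialgebraic image, and let $f\in C^\infty(X)$. If for each fibre there is a smooth $\Sigma$ such that $f-\Sigma\circ\varphi$ is flat on that fibre, then $f=\Sigma\circ\varphi$ for some $\Sigma\in C^\infty(\R^N)$.

\begin{prop}\label{prop-piece}
If $(S_r)$ holds for all $r$, every $\sigma\in C^\infty(Z)^G$ is locally a smooth function of the polynomial invariants, with a partition independent of $\sigma$.
\end{prop}
\begin{proof}
Let $p$ now generate the polynomial $G$-invariants. Let $\M$ be the set of $z$ for which $e_0$ is a critical point of $\Phi_z$. By~\cite{RS}, each orbit closure meets $\M$ in a single $K$-orbit, the resulting map $Z\to\M/K$ is continuous, and $p$ induces a proper map $\bar p\colon\M/K\to\R^N$ with finite fibres. The $K$-invariants make $\M/K$ a semialgebraic set.

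By semialgebraic triviality and triangulation~\cite{BCR}, $p(Z)$ is a finite union of open simplices, over each of which $\bar p$ is a trivial covering. The map $\bar p$ is injective on the closure of each sheet. Indeed, at a boundary point of a simplex the cluster set of a section is connected and finite.

Let $\M_j\subset\M$ be the preimage of the closure of a sheet. It is closed and semialgebraic, so it is the image of a proper analytic map $\psi$ from a manifold~\cite[Thm.~0.1]{BM88}. Each fibre of $p$ on $\M_j$ is one $K$-orbit. By Proposition~\ref{prop-luna}(b), Borel's theorem and invariance, there is a smooth $\Sigma$ with $\sigma-\Sigma\circ p$ flat along that orbit. The composite function theorem, applied to $p\circ\psi$, gives $\sigma=\Sigma_j\circ p$ on $\M_j$. By continuity the same holds at every $z$ whose orbit closure meets $\M_j$.

Finally, choose a polynomial $P$ that vanishes on the simplices of non-maximal dimension but not on all of $p(Z)$. The preimages in $\{P\circ p\ne0\}$ of the sheets over the maximal simplices form the required partition.
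\end{proof}

\subsection{The tame representations}

\begin{prop}\label{prop-list}
Condition $(S_r)$ always holds for $r>n/2$. It holds for all $r$ if and only if $Z$ is tame.
\end{prop}

\begin{proof}
\textbf{1. Large $r$.} Let $W=W(z)$ with $2r>n$, so that $r\geq2$, and let $g\in G_\C$ fix $z$. The algebra $\mathfrak g_z$ preserves $W$ and contains $\mathfrak{so}(W)$, and $g$ normalizes its complexification. So $gW_\C$ is $\mathfrak{so}(W)$-invariant. It is therefore the orthogonal sum of its intersections with $W_\C$ and $W_\C^\perp$. The first of these is invariant and non-degenerate, and it is non-zero by dimension. Hence it equals $W_\C$.

\textbf{2. An obstruction.} Let $n_+(Z)$ be the total dimension of the positive weight spaces of a boost. Let $W_0\in\Gr_k$, and let $\sigma$ be $-1$ on $W_0$ and $+1$ on $W_0^\perp$. Assume that
\begin{itemize}
\item $\sigma\in G_\C$ and $n_+(Z)\ge n-1$;
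\item for some $z\in Z^\sigma$, the restriction of $\Phi_z$ to $\Hy\cap W_0$ has a non-degenerate critical point.
\end{itemize}
We claim that $(S_1)$ fails.

The second assumption holds on a non-empty open subset of $Z^\sigma$. For $z$ in this subset, $\Phi_z$ is invariant under $u\mapsto-\sigma u$, whose fixed set is $\Hy\cap W_0$. So the critical point $u$ of the restriction is critical for $\Phi_z$. The space $W(z)$ is $\sigma$-invariant and meets $W_0$ in $\R u$. If $\dim W(z)>1$, then $(u\wedge e)z=0$ for some unit $e\in W_0^\perp$. Such pairs $(u,e)$ form a set of dimension at most $n-2$. For each of them $\sigma$ reverses the weights of $u\wedge e$, so the kernel of $u\wedge e$ in $Z^\sigma$ has codimension $n_+(Z)>n-2$. Hence some $z$ has $W(z)=\R u$. It is fixed by $\sigma$, but $\sigma u=-u$.

\textbf{3. Necessity.} Assume $(S_r)$ for all $r$. This passes to subrepresentations, and from the unoriented case to the oriented one. Suppose that the largest boost weight is $j\ge2$.

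If $n=2$, let $z$ be a sum of non-zero vectors of weights $\pm j$. Then $W(z)$ is a line, and $e^{2\pi iB/j}$ fixes $z$ but no timelike vector. This contradicts $(S_1)$.

If $n\ge3$, fix a non-zero vector of weight $j$. By $\mathfrak{sl}_2$ theory, no non-zero weight-lowering null rotation annihilates it. These rotations form a space of dimension $n-2$, so the weight space $j-1$ has dimension at least $n-2$. Thus $n_+(Z)\ge n-1$, and some even weight $j'\ge2$ occurs. Step 2 applies with $W_0$ the boost plane and $z$ a sum of non-zero vectors of weights $\pm j'$, again a contradiction.

So all weights lie in $\{0,\pm1\}$. By the classification of irreducible tensor representations by Young diagrams~\cite{Weyl}, $Z$ is a sum of exterior powers. We have $n_+(\Lambda^p)=\binom{n-2}{p-1}$.

If the oriented condition of Definition~\ref{def-tame} is violated, then $n\ge4$ and $n_+(Z)\ge n-1$. Take $W_0=\langle e_0,\dots,e_3\rangle$. Each $\Lambda^p$ contains $\binom{n-4}{p-2}$ copies of $\Lambda^2W_0$, all fixed by $\sigma$, so $Z^\sigma$ contains at least two. For the pair $z=(e_1\wedge e_2,\,e_2\wedge e_3)$ the point $e_0$ is critical, and no boost at $e_0$ inside $W_0$ annihilates $z$. Step 2 gives a contradiction.

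In the unoriented case, step 2 with $W_0=\R e_0$ forces $n_+(Z)\le n-2$. Also, $\Lambda^{n-1}$ is excluded. Indeed $z=e_1\wedge\dots\wedge e_{n-1}$ has $W(z)=\R e_0$ and is fixed by time reflection. Apart from $\Lambda^0$ and $\Lambda^n$, this leaves at most $n-2$ copies of $\Lambda^1$, or $n\geq4$ and a single $\Lambda^2$ or $\Lambda^{n-2}$. These cases are decided in step 5.

\textbf{4. Sufficiency in the oriented case.} Summands $\Lambda^0$ and $\Lambda^n$ do not change $W(z)$ and can only shrink stabilizers, so we drop them here and in step 5. By Hodge duality we may write a balanced $z$ as $(v_1,\dots,v_h,\omega)$, with vectors $v_i$ and $\omega\in\mathfrak{so}(V)$. Let $u$ be critical, and let $S$ be the smallest $\omega$-invariant subspace containing the $v_i$.

The space $S$ is non-degenerate. Otherwise $S\cap S^\perp$ is an $\omega$-invariant null line $\R l$. For the boost $B$ at $u$ with $Bl=l$, the element $z$ then has no negative weights. Criticality and~\eqref{convex} give $Bz=0$. So $B$ annihilates $S$, which contradicts $Bl=l$.

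Let $\omega'$ be $\omega$ on $S^\perp$ and zero on $S$. The complex stabilizer of $z$ is the centralizer of $\omega'$ in $SO(S^\perp_\C)$. Since $\omega'\in\mathfrak g_z$, its transpose also lies in $\mathfrak g_z$, by Lemma~\ref{lem-convex}(a). Hence $\omega'$ commutes with its transpose and is semisimple. Its centralizer is then a product of general linear groups and one special orthogonal group, so it is connected. Its Lie algebra $\mathfrak g_z\otimes\C$ annihilates $\pi_{W(z)}$. Thus every $(S_r)$ holds.

\textbf{5. The unoriented case.} For at most $n-2$ vectors, their span $S$ is non-degenerate, as in step 4. If $S$ is spacelike, then $W(z)=S^\perp$ has dimension at least two and is preserved by the complex stabilizer. If $S$ is Lorentzian, no boost annihilates $z$, so $W(z)$ is a line. It is invariant under the reflection that is $-1$ on $S^\perp$, so it lies in $S$ and is fixed pointwise. Thus every $(S_r)$ holds.

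It remains to treat a balanced $z=\omega$ or $z=*\omega$, with $\omega$ a 2-form. An element $g$ fixes $z$ exactly when $g\omega=\omega$, respectively $g\omega=(\det g)\,\omega$. As $\omega$ commutes with its transpose, it is $a\,u\wedge e+\omega_0$, where $\omega_0$ is a rotation commuting with $a\,u\wedge e$. Then $W(z)=\ker(\omega^2-a^2)$, which every such $g$ preserves. So only $(S_1)$ is in question. The space $W(z)$ is a line exactly when $a=0$ and $\omega_0$ is non-degenerate on $u^\perp$, which can occur if and only if $n$ is odd. In that case $(S_1)$ fails if and only if some $g=(-1)\oplus g'$ on $\C u\oplus u_\C^\perp$ fixes $z$.

For $z=\omega$, the choice $g'=1$ does so. For $z=*\omega$, put $s=\det g=-\det g'$. Taking Pfaffians in $g'\omega_0=s\,\omega_0$ gives $-s=s^{(n-1)/2}$, which requires $s=-1$ and $n\equiv1\pmod4$. Conversely, for such $n$, reflecting one axis in each rotation plane of $\omega_0$ gives a suitable $g'$. This is precisely the list in Definition~\ref{def-tame}.
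\end{proof}

\end{document}
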